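\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Nonexistence of classical solutions with vacuum]{Nonexistence of classical solutions for viscous polytropic fluids with sublinear or linear viscosities and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic compressible Navier--Stokes equations in two and three dimensions with viscosities $\alpha\rho^\delta$ and $\beta\rho^\delta$. Local classical solutions with initial vacuum are known to exist for $\delta=0$ and for $\delta>1$. The range $0<\delta\le1$, which contains the hard-sphere gas and the shallow water equations, has remained open. We show that the answer is negative throughout this range. For each of three classes of initial densities, a generic smooth initial velocity admits no solution with bounded velocity gradient on any time interval. If $\beta<0$, as under the Stokes hypothesis, this holds for the standard bump function and for the Gaussian, because of a Hadamard instability of the vacuum boundary. For $\beta$ of either sign it holds when the density vanishes like a power of the distance to a point, and for suitable smooth densities with any prescribed vacuum set. In particular, the condition $\delta>1$ in the existence theorem of Li, Pan and Zhu is necessary.
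\end{abstract}

\subjclass[2020]{Primary: 35Q30, 35A01, 76N10; Secondary: 35R25, 35K65}
\keywords{Compressible Navier--Stokes, vacuum, degenerate viscosity, classical solutions, ill-posedness}

\maketitle

\section{Introduction}

This paper is concerned with the local solvability, in the presence of vacuum, of the isentropic compressible Navier--Stokes equations in $\R^d$, $d=2,3$:
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[3pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb{T},
\end{cases}
\end{equation}
with initial data
\begin{equation}\label{data}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{equation}
Here $\rho\ge0$ is the density and $u$ is the velocity. The pressure and the viscous stress are
\begin{equation}\label{laws}
P=A\rho^\gamma,\qquad \mathbb{T}=\rho^\delta\,\Ss(\nabla u),\qquad \Ss(B)=\alpha(B+B^\top)+\beta(\operatorname{tr}B)\,\mathbb{I}_d,
\end{equation}
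where $A>0$, $\gamma>1$ and
\begin{equation}\label{adm}
\alpha>0,\qquad 2\alpha+3\beta\ge0\ \text{ if } d=3,\qquad \alpha+\beta>0\ \text{ if } d=2.
\end{equation}
Except in Corollary \ref{cor} and in the discussion of earlier work, we assume
\begin{equation}\label{range}
0<\delta\le1.
\end{equation}

The standard physical models lie in this range. For a monatomic gas, the Chapman--Enskog expansion \cite{CC} gives $\gamma=\frac53$ and the Stokes relation $2\alpha+3\beta=0$. It gives $\delta=\frac13$ for hard spheres and $\delta=\frac23$ for Maxwell molecules. The viscous shallow water equations correspond to $d=2$, $\gamma=2$ and $\delta=1$.

Away from vacuum, local existence goes back to Nash \cite{Nash}. For constant viscosities, Cho, Choe and Kim \cite{CCK,CK} allowed an arbitrary vacuum set, under a compatibility condition on the data. When $\delta>0$ the viscosity vanishes together with the density, and their method no longer applies. Li, Pan and Zhu \cite{LPZ} overcame this for superlinear viscosities. They proved that if
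\begin{equation}\label{lpz}
d=3,\qquad 1<\delta\le\min\Big\{\frac{\gamma+1}2,3\Big\},\qquad \rho_0\ge0,\qquad \big(\rho_0^{\frac{\delta-1}2},u_0\big)\in H^3,
\end{equation}
then there is a local classical solution with $(\rho^{\frac{\delta-1}2},u)\in L^\infty(0,T;H^3)$, whatever the vacuum set may be. See \cite{GLZ,XZ2} for extensions.

Much less is known for $0<\delta\le1$. Local regular solutions exist when the density is positive and decays slowly at infinity \cite{LPZ2,XZ1}. The free boundary problem has been solved in several cases in which the density vanishes to finite order at the boundary \cite{LWX2,XZZ,CZZ1}. Global weak solutions exist under the Bresch--Desjardins relation $\beta=2\alpha(\delta-1)$, see \cite{BD,LX,VY}. For positive densities, recent work treats global regularity under spherical symmetry \cite{CZZ2} and implosion \cite{CLZ}. However, the Cauchy problem with vacuum on an open set, or just at one point, was left open for $\delta=1$ in \cite{LPZ} and again in \cite{XZZ}. To our knowledge it has not been settled for any $\delta$ in \eqref{range}.

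We show that this problem has a negative answer. Two observations explain why. Suppose first that the density falls off very rapidly in the direction $-e_d$. The dominant part of
\[
\dv\mathbb T=\rho^\delta\big(\dv\Ss(\nabla u)+\delta\,\Ss(\nabla u)\nabla\log\rho\big)
\]
is then the second term, so that $\Ss(\nabla u)e_d\approx0$. For a flow in the $(x_1,x_d)$-plane this gives
\begin{equation}\label{side}
(2\alpha+\beta)\,\partial_d^2u_d\approx\beta\,\partial_1^2u_d.
\end{equation}
The dense fluid drives the dilute fluid, so \eqref{side} is solved as an evolution equation towards the vacuum. If $\beta<0$, this is Hadamard's ill-posed Cauchy problem for the Laplacian. Suppose next that the density vanishes like a power at one point. The fluid near that point is then a soft inclusion, in which the strain concentrates like a negative power of the distance.

At length scale $h$ and density $\rho$, both effects act on the viscous time scale $h^2\rho^{1-\delta}$, where $h\approx|\nabla\log\rho|^{-1}$. Condition \eqref{lpz} bounds this time from below. Under \eqref{range} it tends to zero at the vacuum.

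To state the results, we introduce a class that contains every classical solution with bounded density, velocity and velocity gradient.

\begin{definition}[\textbf{Lipschitz solutions}]\label{d1}
A pair $(\rho,u)$ is a Lipschitz solution on $[0,T]$ if
\[
0\le\rho\in L^\infty((0,T)\times\R^d),\qquad u\in L^\infty(0,T;W^{1,\infty}(\R^d)),
\]
and \eqref{ns}--\eqref{data} hold in the sense of distributions.
\end{definition}

No equation is imposed on $u$ in the vacuum. The definition therefore also covers solutions of the vacuum free boundary problem whose velocity is Lipschitz on the fluid domain, since such a velocity can be extended to $\R^d$.

Throughout, $\rho_0$ is bounded, continuous and nonnegative. We write $H^\infty=\bigcap_kH^k(\R^d)$, and we let $\mathcal X(\rho_0)$ be the closure of $C_c^\infty(\{\rho_0>0\};\R^d)$ in $H^\infty$. This is a Fr\'echet space, and its elements vanish to infinite order on the vacuum set.

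\begin{definition}[\textbf{Insoluble densities}]\label{d2}
We call $\rho_0$ insoluble if, for every $\bar u\in W^{1,\infty}(\R^d)$, the following subset of $\mathcal X(\rho_0)$ is meagre: the set of all $\psi$ such that the data $(\rho_0,\bar u+\psi)$ admit a Lipschitz solution on $[0,T]$ for some $T>0$.
\end{definition}

By Baire's theorem, every velocity can then be changed by an arbitrarily small smooth field, flat on the vacuum set, so that no Lipschitz solution exists on any time interval. Our first result concerns vacuum boundaries.

\begin{theorem}[\textbf{Vacuum boundary}]\label{th1}
Let $\beta<0$. Suppose that there are $\theta\in(0,1)$ and points $x_n$ such that
\[
h_n:=\big(\delta|\nabla\log\rho_0(x_n)|\big)^{-1}\to0,
\]
and such that, on the ball $|x-x_n|\le h_n^{1-\theta}$, the function $\rho_0$ is positive, of class $C^2$, and satisfies $|\nabla^2\log\rho_0|\le h_n^{2\theta-2}$. Then $\rho_0$ is insoluble.
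\end{theorem}

\begin{remark}\label{r1}
The condition $\beta<0$ holds under the Stokes relation, and under the Bresch--Desjardins relation when $\delta<1$. The hypothesis on $\rho_0$ holds if $\rho_0=a\exp(-\varphi^{-p})$ on $\{\varphi>0\}$ near a point where $\varphi=0$ and $\nabla\varphi\ne0$, with $a>0$ and $\varphi$ smooth and $p>0$. Indeed $h\approx\varphi^{p+1}$ and $|\nabla^2\log\rho_0|\le C\varphi^{-p-2}$, so any $\theta<\frac p{2p+2}$ will do. An example is the bump function
\begin{equation}\label{bump}
\rho_0=e^{-1/(1-|x|^2)}\ \text{ for }|x|<1,\qquad \rho_0=0\ \text{ for }|x|\ge1.
\end{equation}
The hypothesis also holds for $\rho_0=e^{-|x|^2}$, with $|x_n|\to\infty$. Hence, for $\beta<0$, the far-field theories of \cite{LPZ2,XZ1} cannot be extended to Gaussian densities.
\end{remark}

The next two results hold for all viscosities satisfying \eqref{adm}, and so they include the shallow water equations.

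\begin{theorem}[\textbf{Vacuum point}]\label{th2}
Suppose that
\[
\rho_0(x)=a|x-x_*|^g\big(1+O(|x-x_*|)\big)\quad\text{as }x\to x_*,
\]
for some $x_*\in\R^d$ and $a,g>0$. Then $\rho_0$ is insoluble.
\end{theorem}

\begin{remark}
Take, for instance, $\rho_0=|x|^2/(1+|x|^2)$. Every $\psi\in\mathcal X(\rho_0)$ satisfies $\rho_0^{-s}\nabla^j\psi\in L^2$ for all $s$ and $j$. So weighted compatibility conditions of the type used in \cite{CCK,CK} cannot restore existence, however high their order.
\end{remark}

\begin{theorem}[\textbf{Arbitrary vacuum set}]\label{th3}
Let $\Omega\subset\R^d$ be open, with $\Omega\ne\emptyset$ and $\Omega\neq\R^d$. There is an insoluble density $\rho_0$ such that $\{\rho_0>0\}=\Omega$ and $\rho_0^s\in H^\infty$ for every $s>0$.
\end{theorem}

Together with \cite{LPZ}, these theorems identify the threshold for local solvability.

\begin{corollary}\label{cor}
Let $d=3$ and $0<\delta\le\min\{\frac{\gamma+1}2,3\}$, and let $\Omega$ be as in Theorem \ref{th3}. The following are equivalent:
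\begin{enumerate}
\item[(a)] $\delta>1$;
\item[(b)] a local Lipschitz solution exists whenever $u_0\in H^\infty$, $\{\rho_0>0\}=\Omega$ and $\rho_0^s\in H^\infty$ for all $s>0$.
\end{enumerate}
If $\beta<0$, they are also equivalent to:
\begin{enumerate}
\item[(c)] for the density \eqref{bump}, a local Lipschitz solution exists for every $u_0\in H^\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
The theorems do not exclude weak solutions with unbounded velocity gradient, or classical solutions for special data. When $\beta\ge0$, we do not decide whether the particular density \eqref{bump} is insoluble. The density in Theorem \ref{th3} oscillates near $\partial\Omega$.
\end{remark}

The closest earlier nonexistence result that we know is due to Li, Wang and Xin \cite{LWX1}. It concerns constant viscosities and solutions in inhomogeneous Sobolev spaces, and it relies on the equation that $u$ satisfies in the vacuum. Our proofs use the equations only where $\rho_0>0$. In one dimension, Li, Li and Xin \cite{LLX} showed that the velocity gradient blows up when a vacuum disappears.

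The main difficulty is that a hypothetical solution is only Lipschitz, so its equation has rough coefficients. The perturbation, on the other hand, must be small in a Sobolev space of arbitrarily high order, and so it must be amplified by an arbitrarily large power of its frequency. We compare two solutions in Lagrangian coordinates, as in the uniqueness theory of \cite{Dan}. Their difference solves the linear equation with frozen density, up to a relatively small error. For Theorem \ref{th1} we control this error in a norm matched to the most unstable mode, an idea that we take from Guo and Strauss \cite{GS}. For Theorem \ref{th2} we use the weighted spaces of Kondrat'ev \cite{Kon}.

The paper is organized as follows. Section 2 collects some elementary lemmas. Section 3 reduces insolubility to a statement about a linear differential inequality. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 4, 5 and 6, and Section 6 ends with the proof of Corollary \ref{cor}.

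\section{Preliminaries}

We write $\|\cdot\|$ for the $L^2$ norm in all the variables present, $B_R$ for the ball of radius $R$ about the origin, and
\[
\langle y\rangle=(1+|y|^2)^{1/2},\qquad [Y]=|Y|+|\nabla Y|,\qquad (\nabla Y)_{ij}=\partial_jY_i,\qquad B:B'=\sum B_{ij}B'_{ij}.
\]
We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$.

\begin{lemma}\label{alg}
The Hermitian form $\Ss(B):\bar B$ is nonnegative. There is $c>0$ such that
\begin{equation}\label{rank1}
\Ss(a\otimes\zeta):\overline{a\otimes\zeta}\ge c|a|^2|\zeta|^2\qquad\text{for all }a,\zeta\in\mathbb C^d.
\end{equation}
Moreover, $\int\Ss(\nabla W):\nabla\bar W\ge\alpha\|\nabla W\|^2$ for all $W\in H^1(\R^d)$.
\end{lemma}

\begin{proof}
If $B_0$ is the trace-free symmetric part of $B$, then
\[
\Ss(B):\bar B=2\alpha|B_0|^2+\Big(\beta+\frac{2\alpha}d\Big)|\operatorname{tr}B|^2\ge0.
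\]
Suppose that this vanishes for $B=a\otimes\zeta$. Then $B+B^\top$ is a multiple of the identity. The multiple is zero: for $d=2$ because $\operatorname{tr}B=0$, and for $d=3$ because the rank is at most two. Thus the polynomial $(a\cdot x)(\zeta\cdot x)$ vanishes, and $a=0$ or $\zeta=0$. Homogeneity gives \eqref{rank1}. Finally, the integral in the last assertion equals $\alpha\|\nabla W\|^2+(\alpha+\beta)\|\dv W\|^2$, and $\alpha+\beta>0$.
\end{proof}

The next lemma is Korn's inequality. The case $d=3$, $2\alpha+3\beta=0$ is its trace-free version.

\begin{lemma}[\cite{Res,Dain}]\label{korn}
If $\Ss(\nabla W):\nabla\bar W=0$ on a connected open set, then $W$ is a polynomial of degree at most two there. On a cube $Q$,
\[
\|W\|^2_{H^1(Q)}\le C\int_Q\big(\Ss(\nabla W):\nabla\bar W+|W|^2\big).
\]
\end{lemma}

\begin{lemma}\label{mem}
If $w\ge0$ is nonincreasing on $[0,\Theta]$, then
\[
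\Big\|w\Big(t|f|+\int_0^t|f|\Big)\Big\|_{L^2(0,\Theta)}\le2\Theta\|wf\|_{L^2(0,\Theta)}.
\]
\end{lemma}

\begin{proof}
Use $w(t)\int_0^t|f|\le\int_0^tw|f|\le\Theta^{1/2}\|wf\|_{L^2(0,\Theta)}$.
\end{proof}

\section{Reformulation}

\subsection{A linear differential inequality}

\begin{definition}\label{pair}
Let $K,T,\varepsilon>0$. A $(K,T,\varepsilon)$-pair with initial value $\phi$ is a distributional solution $(Z,F)$ on $[0,T)\times\R^d$ of
\begin{equation}\label{lin}
\rho_0Z_t=\dv\big(\rho_0^\delta(\Ss(\nabla Z)+F)\big),\qquad \rho_0Z|_{t=0}=\rho_0\phi,
\end{equation}
such that, almost everywhere,
\begin{equation}\label{linb}
[Z]\le K,\qquad |F|\le K\Big(t|\nabla Z|+\int_0^t|\nabla Z|\Big)+\varepsilon.
\end{equation}
\end{definition}

\begin{proposition}\label{crit}
Suppose that for all $K,T>0$ and all integers $k\ge3$ there are $\varepsilon>0$ and $\phi\in C_c^\infty(\{\rho_0>0\};\R^d)$, with $\|\phi\|_{H^k}\le1/k$, such that no $(K,T,\varepsilon)$-pair has initial value $\phi$. Then $\rho_0$ is insoluble.
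\end{proposition}

\begin{proof}
\underline{Step 1}. Lagrangian coordinates. Let $(\rho,u)$ be a Lipschitz solution on $[0,T]$ with $\|u\|_{L^\infty W^{1,\infty}}\le M$ and $T=1/(4M)$. Let $X(t,x)$ be the flow of $u$, and put $v=u(t,X)$ and $E=\nabla X$. Then
\[
E=\mathbb I_d+\int_0^t\nabla v,\qquad |\nabla v|\le2M,\qquad |E-\mathbb I_d|\le2Mt\le\tfrac12 .
\]
Bounded solutions of the continuity equation with a Lipschitz velocity are unique, so $\rho(t,X)\det E=\rho_0$. All terms in the momentum equation are bounded, so it may be tested with Lipschitz functions of compact support. Test functions of the form $\varphi(t,X(t,\cdot)^{-1})$ give
\[
\rho_0v_t=\dv\big(\rho_0^\delta\,\mathcal A(E)\nabla v-A\rho_0^\gamma\,\mathcal B(E)\big),\qquad \rho_0v|_{t=0}=\rho_0u_0,
\]
where
\[
\mathcal A(E)B=(\det E)^{1-\delta}\,\Ss(BE^{-1})E^{-\top},\qquad \mathcal B(E)=(\det E)^{1-\gamma}E^{-\top}.
\]
The maps $\mathcal A$ and $\mathcal B$ are smooth for $|E-\mathbb I_d|\le\frac12$, and $\mathcal A(\mathbb I_d)=\Ss$.

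\underline{Step 2}. The difference of two solutions. Take two such solutions with the same $\rho_0$ and with initial velocities $u_0^1,u_0^2$. Suppose that $e=u_0^2-u_0^1-\phi$ satisfies $\|e\|_{W^{1,\infty}}\le1$. Then $Z=v^2-v^1-e$ solves \eqref{lin} with
\[
\begin{split}
F={}&\Ss(\nabla e)+(\mathcal A(E^2)-\Ss)\nabla(Z+e)+(\mathcal A(E^2)-\mathcal A(E^1))\nabla v^1\\
&-A\rho_0^{\gamma-\delta}(\mathcal B(E^2)-\mathcal B(E^1)).
\end{split}
\]
We have $E^2-E^1=\int_0^t\nabla(Z+e)$ and $\gamma>\delta$. Hence \eqref{linb} holds with $\varepsilon=K\|e\|_{W^{1,\infty}}$, where $K$ depends only on $M$, $\sup\rho_0$ and the constants in \eqref{laws}.

\underline{Step 3}. The category argument. Fix $\bar u$. For $M\in\mathbb N$, let $\mathcal E_M$ be the set of $\psi\in\mathcal X(\rho_0)$ for which $(\rho_0,\bar u+\psi)$ has a solution as in Step 1. The set in Definition \ref{d2} is $\bigcup_M\mathcal E_M$.

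Let $\mathcal O$ be an open set containing some $\psi_1\in\mathcal E_M$. Choose $k\ge3$ so that $\mathcal O$ contains every $\psi$ with $\|\psi-\psi_1\|_{H^k}\le2/k$. Take $\phi$ and $\varepsilon$ from the hypothesis. By Step 2 and the embedding $H^3\subset W^{1,\infty}$, a small neighbourhood of $\psi_1+\phi$ lies in $\mathcal O$ and does not meet $\mathcal E_M$. So $\mathcal E_M$ is nowhere dense.
\end{proof}

\subsection{Rescaling}\label{resc}

From now on $K$, $T$ and $k$ are fixed. Given a point $x_0$, an orthogonal matrix $O$ and numbers $h,\rho_*\in(0,1]$, set
\[
x=x_0+hOy,\qquad t=t_*\tau,\qquad t_*=h^2\rho_*^{1-\delta}\le h^2,\qquad \varrho(y)=\rho_0(x)/\rho_*,
\]
and replace $(Z,F,\phi)$ by $(O^\top Z,\,hO^\top FO,\,O^\top\phi)$. For $\tau<T/t_*$, a pair then satisfies
\begin{equation}\label{rlin}
\begin{gathered}
\varrho Z_\tau=\dv\big(\varrho^\delta(\Ss(\nabla Z)+F)\big),\\
[Z]\le K,\qquad |F|\le Kt_*\Big(\tau|\nabla Z|+\int_0^\tau|\nabla Z|\Big)+\varepsilon,
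\end{gathered}
\end{equation}
where derivatives are now taken in $y$. We always let $h\to0$, and we write
\[
\eta=h^k,\qquad R=|\log h|^2.
\]
An initial value $\phi=\eta\phi_0(y)$ has $H^k$ norm at most $Ch^{d/2}\|\phi_0\|_{H^k}$ in the variable $x$. Constants may depend on $K,T,k$, but not on $h$. The symbol $O(h^\infty)$ denotes a quantity that is $O(h^j)$ for every $j$. An example is $e^{-cR}$ for fixed $c>0$.

\section{Nonexistence near a vacuum boundary}

In this section $\beta<0$.

\subsection{The model operator}

Near the points $x_n$, the viscosity looks like $e^{y_d}$. We therefore consider
\[
\Pp Y=e^{-y_d}\dv\big(e^{y_d}\Ss(\nabla Y)\big)=\dv\Ss(\nabla Y)+\Ss(\nabla Y)e_d.
\]
This operator has constant coefficients:
\[
\Pp(e^{\zeta\cdot y}a)=e^{\zeta\cdot y}\,\mathsf P(\zeta)a,\qquad \mathsf P(\zeta)a=\Ss(a\otimes\zeta)(\zeta+e_d).
\]
For $\xi\in\R^d$ and $0\le b\le\frac12$,
\begin{equation}\label{ell}
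-\re\big(\mathsf P(i\xi-be_d)a\cdot\bar a\big)\ge\big(\tfrac\alpha2|\xi|^2-C\big)|a|^2.
\end{equation}

\begin{lemma}\label{modes}
\begin{enumerate}
\item[(i)] The largest real part $\Lambda$ of an eigenvalue of $\mathsf P(i\xi)$, $\xi\in\R^d$, is positive, and it is attained at some $\xi\ne0$.
\item[(ii)] There is a largest $b_*\in[0,\frac12]$ such that $\mathsf P(i\xi-b_*e_d)$ is singular for some $\xi\in\R^d$. It satisfies $0<b_*<\frac12$, and any such $\xi$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=qe_1$. Then $\mathsf P(i\xi-be_d)$ leaves the span of $e_1$ and $e_d$ invariant, and acts there by the matrix
\[
\begin{pmatrix}
-(2\alpha+\beta)q^2-\alpha b(1-b)& iq\big(\alpha(1-b)-\beta b\big)\\[2pt]
iq\big(\beta(1-b)-\alpha b\big)&-\alpha q^2-(2\alpha+\beta)b(1-b)
\end{pmatrix}.
\]
Its trace is real, and its determinant is
\begin{equation}\label{det}
\alpha(2\alpha+\beta)\big(q^2+b(1-b)\big)^2+\alpha\beta q^2.
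\end{equation}
(This expression is familiar from the elasticity of exponentially graded media, see \cite{DE}.) Fix a small $q>0$. Since $\beta<0$, the determinant is negative at $b=0$, so $\mathsf P(iqe_1)$ has a positive eigenvalue. Now (i) follows from \eqref{ell} and $\mathsf P(0)=0$.

For $\zeta=i\xi-\frac12e_d$ we have $\zeta+e_d=-\bar\zeta$, so $-\mathsf P(\zeta)$ is positive definite by \eqref{rank1}. In particular \eqref{det} is positive at $b=\frac12$, and it vanishes at some $b\in(0,\frac12)$. By \eqref{ell}, the values of $b$ for which some $\mathsf P(i\xi-be_d)$ is singular form a compact set. This set does not contain $\frac12$. Finally, $\mathsf P(-be_d)$ is invertible for $0<b<1$.
\end{proof}

\begin{lemma}\label{west}
Let $\omega\ge0$ be Lipschitz with compact support, and let $Y,\nabla Y,f,H$ be locally square integrable.
\begin{enumerate}
\item[(i)] Let $\Lambda'>\Lambda$ and $\omega=\omega(\tau,y)$, $\tau\ge0$. If $Y_\tau-\Pp Y=f+\dv H$ and $Y|_{\tau=0}=0$ on $\{\omega>0\}$, then
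\[
\|e^{-\Lambda'\tau}\omega[Y]\|\le C\|e^{-\Lambda'\tau}\omega(|f|+|H|)\|+C\|e^{-\Lambda'\tau}|\nabla_{\tau,y}\omega|([Y]+|H|)\|.
\]
\item[(ii)] Let $b_*<b\le\frac12$ and $\omega=\omega(y)$. If $-\Pp Y=f+\dv H$ on $\{\omega>0\}$, then
\[
\|e^{by_d}\omega[Y]\|\le C\|e^{by_d}\omega(|f|+|H|)\|+C\|e^{by_d}|\nabla\omega|([Y]+|H|)\|.
\]
\item[(iii)] Every compactly supported $W\in H^1$ satisfies
\[
\int e^{y_d}[W]^2\le C\int e^{y_d}\,\Ss(\nabla W):\nabla W.
\]
\end{enumerate}
The constants do not depend on $\omega$.
\end{lemma}

\begin{proof}
By \eqref{ell} and compactness,
\[
|(z-\mathsf P(i\xi))^{-1}|\le C\langle\xi\rangle^{-2}\quad\text{for }\re z=\Lambda',\qquad |\mathsf P(i\xi-be_d)^{-1}|\le C\langle\xi\rangle^{-2}.
\]
For (i), extend $W=e^{-\Lambda'\tau}\omega Y$ by zero to $\tau<0$. Plancherel's theorem gives
\[
\|W\|_{L^2H^1}\le C\|(\partial_\tau+\Lambda'-\Pp)W\|_{L^2H^{-1}}.
\]
It remains to insert $\omega\dv H=\dv(\omega H)-H\nabla\omega$ and
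\[
\Pp(\omega Y)-\omega\Pp Y=\dv\Ss(Y\otimes\nabla\omega)+\Ss(Y\otimes\nabla\omega)e_d+\Ss(\nabla Y)\nabla\omega.
\]
For (ii), argue in the same way with $W=e^{by_d}\omega Y$. The operator $e^{by_d}\Pp e^{-by_d}$ has symbol $\mathsf P(i\xi-be_d)$. For (iii), apply Plancherel's theorem to $e^{y_d/2}W$, and use \eqref{rank1} with $\zeta=i\xi-\frac12e_d$.
\end{proof}

\subsection{The equation near $x_n$}

We rescale as in Section \ref{resc}, with $x_0=x_n$, $h=h_n$, $\rho_*=\rho_0(x_n)$, and with $Oe_d$ in the direction of $\nabla\rho_0(x_n)$. The function $\sigma=\delta\log\varrho$ satisfies $\sigma(0)=0$, $\nabla\sigma(0)=e_d$ and $|\nabla^2\sigma|\le h^{2\theta}$ for $|y|\le h^{-\theta}$. Hence, for large $n$,
\begin{equation}\label{sig}
|\sigma-y_d|+|\nabla\sigma-e_d|\le h^\theta\quad\text{on }B_R.
\end{equation}
Also $\sigma(h^{-\theta}e_d)\ge h^{-\theta}-1$. Since $\rho_0$ is bounded, this gives
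\begin{equation}\label{tiny}
\rho_*^\delta\le C\exp(-h^{-\theta}).
\end{equation}
With $m=\frac1\delta-1$, equation \eqref{rlin} becomes
\begin{equation}\label{layer}
e^{m\sigma}Z_\tau=\Pp Z+\Ss(\nabla Z)(\nabla\sigma-e_d)+\dv F+F\nabla\sigma.
\end{equation}
We take
\[
\varepsilon=e^{-R^2},\qquad \phi=\eta\,\chi\Big(\frac{|y|}{2R}\Big)\phi_*(y),
\]
where $\phi_*$ is a fixed smooth field, chosen below, that is bounded together with all its derivatives. Then $\phi=\eta\phi_*$ on $B_R$. Moreover $\phi$ is supported in $\{\rho_0>0\}$, and its $H^k$ norm in the variable $x$ tends to zero. By Proposition \ref{crit}, Theorem \ref{th1} follows if, for large $n$, no pair has this initial value. Suppose that $(Z,F)$ is such a pair.

We shall use the following fact. If $\xi\ne0$ and $a\ne0$, then
\begin{equation}\label{low}
\inf_{\vartheta\in\R}\int_{B_1}\big|\re(e^{i\vartheta+i\xi\cdot y}a)\big|^2\,dy>0.
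\end{equation}
Indeed, the integral is a positive, continuous and periodic function of $\vartheta$.

\subsection{Proof of Theorem \ref{th1} for $\delta=1$}

Here $m=0$ and $t_*=h^2$. By Lemma \ref{modes}(i), the equation $\partial_\tau Z_*=\Pp Z_*$ has a solution
\[
Z_*=\re(e^{z\tau+i\xi\cdot y}a),\qquad \re z=\Lambda,\quad\xi\ne0,\quad a\neq0.
\]
Take $\phi_*=Z_*|_{\tau=0}$ and $Y=Z-\eta Z_*$. On $B_R$ we have $Y|_{\tau=0}=0$ and
\[
Y_\tau-\Pp Y=f+\dv F,\qquad |f|\le Ch^\theta|\nabla Z|+C|F|.
\]
Apply Lemma \ref{west}(i) with
\[
\Lambda'=\Lambda\Big(1+\frac\theta{2k+2}\Big),\qquad \omega=\chi(\tau/R)\,\chi(|y|/R)\,e^{-c\langle y\rangle},
\]
and write $w=e^{-\Lambda'\tau}\omega$.

The derivative of $e^{-c\langle y\rangle}$ contributes at most $Cc\,(\|w[Y]\|+\|wF\|)$. We fix $c$ so small that the first part is absorbed. The derivatives of the cutoffs are supported where $\tau\ge R/2$ or $|y|\ge R/2$. Since $[Y]+|F|\le Ce^{\Lambda\tau}$, they contribute $O(h^\infty)$. By \eqref{rlin} and Lemma \ref{mem},
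\[
\|wF\|\le2Kh^2R\,\|w\nabla Z\|+O(h^\infty).
\]
Therefore
\[
\|w[Y]\|\le Ch^\theta\|w\nabla Z\|+O(h^\infty)\le Ch^\theta\big(\|w[Y]\|+\eta\big),
\]
where we used $\|w\nabla Z_*\|\le C$. Hence $\|w[Y]\|\le Ch^\theta\eta$ for large $n$.

Now let $\tau_1=(k+1)|\log h|/\Lambda$ and $Q=(\tau_1,\tau_1+1)\times B_1$. Both cutoffs equal one on $Q$. We have $\eta e^{\Lambda\tau_1}=h^{-1}$ and $\eta e^{\Lambda'\tau_1}=h^{-1-\theta/2}$. With \eqref{low}, this gives
\[
\|\eta Z_*\|_{L^2(Q)}\ge C^{-1}h^{-1},\qquad \|Y\|_{L^2(Q)}\le Ch^{-1+\theta/2}.
\]
Thus $\|Z\|_{L^2(Q)}\to\infty$, which contradicts $|Z|\le K$. \qed

\subsection{Proof of Theorem \ref{th1} for $\delta<1$}

Now $m>0$, and the amplification takes place in space rather than in time. In this subsection, a function is called \emph{negligible} if its supremum over $B_R$ is $O(e^{-jR})$ for every $j$.

\underline{Step 1}. Integration in time. Put $s=h^\theta$ and
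\[
(\tilde Z,\tilde F)=\int_0^\infty e^{-s\tau}\chi(s\tau/R^2)\,(Z,F)\,d\tau.
\]
By \eqref{tiny}, $t_*\le C\exp(-mh^{-\theta})$. So the integral involves only times $\tau<T/t_*$, and by \eqref{rlin} the function $\tilde F$ is negligible. Also $[\tilde Z]\le K/s$. Write
\[
V=se^{m\sigma},\qquad \Pp_\sigma Y=e^{-\sigma}\dv\big(e^\sigma\Ss(\nabla Y)\big).
\]
Then \eqref{rlin} gives
\[
V\tilde Z-\Pp_\sigma\tilde Z=e^{m\sigma}(\phi+r)+e^{-\sigma}\dv(e^\sigma\tilde F).
\]
The term $r$ comes from the derivative of the time cutoff and satisfies $|r|\le Ce^{-R^2/2}$.

By Lemma \ref{modes}(ii), choose $\xi\ne0$ and $a\ne0$ with $\mathsf P(i\xi-b_*e_d)a=0$. Set
\[
Z_*=\chi(y_d)\re(e^{i\xi\cdot y-b_*y_d}a),\qquad \phi_*=-e^{-my_d}\Pp Z_*.
\]
The field $\phi_*$ is supported in the slab $\frac12\le y_d\le1$, so it is bounded with all its derivatives. By \eqref{sig}, the difference $Y=\tilde Z-\eta Z_*$ satisfies on $B_R$
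\begin{equation}\label{Yeq}
\begin{gathered}
VY-\Pp_\sigma Y=f+e^{-\sigma}\dv(e^\sigma\tilde F),\\
|f|\le Ch^\theta\eta\,e^{-b_*y_d}\mathbf 1_{\{y_d\le1\}}+\text{negligible}.
\end{gathered}
\end{equation}
We also have the crude bound
\begin{equation}\label{crude}
[Y]\le K/s+Ce^{-b_*y_d}\mathbf 1_{\{y_d\le1\}}.
\end{equation}
Let $\epsilon_0=\theta b_*/(4k+8)$. Fix $b\in(b_*,\frac12]$ with $b-b_*\le\epsilon_0$, and then a small constant $c\le\epsilon_0$.

\underline{Step 2}. An energy estimate. Let $C_1$ be a large constant, and define $L_0$ by $se^{mL_0}=C_1$. Then $L_0\to\infty$ and $L_0=O(|\log h|)$. Put
\[
w=\chi(|y|/R)\exp\big(-c\langle y\rangle-(y_d-L_0)_+\big).
\]
Testing \eqref{Yeq} with $e^\sigma w^2Y$, and using the symmetry of $\Ss$, we obtain
\[
\begin{split}
&\int e^\sigma\Big(Vw^2|Y|^2+\Ss(\nabla(wY)):\nabla(wY)\Big)\\
&\qquad=\int e^\sigma\Big(\Ss(Y\otimes\nabla w):(Y\otimes\nabla w)+w^2f\cdot Y-\tilde F:\nabla(w^2Y)\Big).
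\end{split}
\]
By \eqref{sig} and Lemma \ref{west}(iii), the left side is at least
\[
C^{-1}\int e^{y_d}\big([wY]^2+Vw^2|Y|^2\big).
\]
Apart from the derivative of the cutoff, $|\nabla w|\le(c+\mathbf 1_{\{y_d>L_0\}})w$, and $V\ge C_1/2$ where $y_d>L_0$. This part of the first term on the right is absorbed if $c$ is small and $C_1$ is large.

By \eqref{crude} and $b_*<\frac12$, the derivative of the cutoff contributes at most $CR^de^{L_0}s^{-2}e^{-cR}=O(h^\infty)$. The term with $\tilde F$ is also $O(h^\infty)$, and $\|e^{y_d/2}wf\|\le Ch^\theta\eta$. We conclude that $\|e^{y_d/2}[wY]\|\le Ch^\theta\eta$. In particular,
\begin{equation}\label{slab}
\|e^{-c\langle y\rangle}[Y]\|_{L^2(B_{R/2}\cap\{0\le y_d\le1\})}\le Ch^\theta\eta.
\end{equation}

\underline{Step 3}. The estimate near the critical exponent. Rewrite \eqref{Yeq} as
\[
-\Pp Y=f-VY+\Ss(\nabla Y)(\nabla\sigma-e_d)+\tilde F\nabla\sigma+\dv\tilde F,
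\]
and apply Lemma \ref{west}(ii) with $\omega=\chi(|y|/R)\chi(y_d)e^{-c\langle y\rangle}$.

On the support of $\omega$ we have $V+|\nabla\sigma-e_d|\le Ch^\theta$, so the terms containing $Y$ on the right are absorbed. The derivative of $e^{-c\langle y\rangle}$ is absorbed too, if $c$ is small. Since $b>b_*$, the bound \eqref{crude} gives $e^{by_d}[Y]\le C/s$ for $y_d\le1$. So the region $|y|\ge R/2$ contributes $O(h^\infty)$. The remaining part of the derivative of $\chi(y_d)$ is controlled by \eqref{slab}. Finally, $\|e^{by_d}\omega f\|\le Ch^\theta\eta$. Hence
\[
\|e^{by_d}\omega[Y]\|\le Ch^\theta\eta.
\]

\underline{Step 4}. The contradiction. Let $L=(k+2)|\log h|/b_*$, and let $D$ be the unit ball about $-Le_d$. Then $\eta e^{b_*L}=h^{-2}$ and $e^{(b-b_*+c)L}\le h^{-\theta/2}$. By \eqref{low} and Step 3,
\[
\|\eta Z_*\|_{L^2(D)}\ge C^{-1}h^{-2},\qquad \|Y\|_{L^2(D)}\le Ch^{-2+\theta/2}.
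\]
For large $n$ this contradicts $|\tilde Z|\le Kh^{-\theta}$. The proof of Theorem \ref{th1} is complete. \qed

\section{Nonexistence near a vacuum point}

In this section $\beta$ may have either sign. We set
\[
G=g\delta,\qquad \kappa=2+g(1-\delta)\ge2,\qquad \Ll Y=\dv\big(|y|^G\Ss(\nabla Y)\big),
\]
and
\[
\{Y\}=|\nabla Y|+\frac{|Y|}{|y|},\qquad \|f\|_{(\ell)}=\big\||y|^{1-\ell-d/2}f\big\|,\qquad \ell_0=\frac{2-d-G}2<0.
\]
Thus $\|f\|_{(\ell_0)}=\||y|^{G/2}f\|$. A nonzero function that is homogeneous of degree $\lambda-1$ has finite $\|\cdot\|_{(\ell)}$ norm near the origin exactly when $\lambda>\ell$.

\subsection{The model operator}

Parts (i) and (ii) of the next lemma are instances of the theory in \cite{Kon}. We recall the argument.

\begin{lemma}\label{kond}
\begin{enumerate}
\item[(i)] If $\|\{Y\}\|_{(\ell_0)}<\infty$, then
\[
\|\{Y\}\|_{(\ell_0)}^2\le C\int|y|^G\,\Ss(\nabla Y):\nabla\bar Y.
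\]
\item[(ii)] For every $\ell$ outside a discrete set the following holds. If $\|\{Y\}\|_{(\ell)}<\infty$ and $-\Ll Y=|y|^Gf+\dv(|y|^GH)$ in $\R^d\setminus\{0\}$, then
\[
\|\{Y\}\|_{(\ell)}\le C\big\||H|+|y||f|\big\|_{(\ell)}.
\]
\item[(iii)] The equation $\Ll U_*=0$ has a real, smooth, nonconstant solution on $\R^d\setminus\{0\}$ that is homogeneous of some degree $\lambda_*\in(\ell_0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in\mathbb C$ put $\lambda'=2\ell_0-\lambda$. For vector fields $\psi,\psi'$ on the unit sphere, define
\[
a_\lambda(\psi,\psi')=\int_{|y|=1}\Ss\big(\nabla(|y|^\lambda\psi)\big):\nabla(|y|^{\lambda'}\bar\psi').
\]
This form defines an operator $L(\lambda)$ from $H^1$ of the sphere to its dual, which is polynomial in $\lambda$. The Fourier transform of $|y|^{-\ell}Y$ in the variable $\log|y|$ turns $-\Ll$ into $L(\lambda)$ on the line $\re\lambda=\ell$.

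Apply the last assertion of Lemma \ref{alg} to $|y|^{i\im\lambda}\psi$ times a fixed radial cutoff supported in an annulus. For $\re\lambda$ in a bounded set, this yields
\[
\re a_\lambda(\psi,\psi)\ge C^{-1}\big(\|\nabla\psi\|^2+(1+|\lambda|^2)\|\psi\|^2\big)-C\|\psi\|^2.
\]
So $L(\lambda)$ is Fredholm of index zero, and it is uniformly coercive for large $|\im\lambda|$. By the analytic Fredholm theorem, it is invertible except at finitely many points of each vertical strip. Plancherel's theorem gives (ii) on every line that avoids these points.

On the line $\re\lambda=\ell_0$ we have $\lambda'=\bar\lambda$, so $a_\lambda$ is Hermitian and nonnegative. If $a_\lambda(\psi,\psi)=0$, then $|y|^\lambda\psi$ is a polynomial by Lemma \ref{korn}. Since $\ell_0<0$, it follows that $\psi=0$. Hence $a_\lambda$ is uniformly coercive on this line, and (i) follows.

We turn to (iii). The operator $L(\lambda)$ commutes with the orthogonal group, so it preserves each of the two spaces of fields used below. Write $n=y/|y|$.

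If $2\alpha+d\beta>0$, take $\psi=n$. Up to a positive factor,
\[
a_\lambda(n,n)=2\alpha(\lambda\lambda'+d-1)+\beta(\lambda+d-1)(\lambda'+d-1).
\]
This is positive at $\lambda=\ell_0$, and it equals $-G(2\alpha+d\beta)<0$ at $\lambda=1$. So it vanishes at some $\lambda_*\in(\ell_0,1)$, and we take $U_*=|y|^{\lambda_*}n$.

In the remaining case $d=3$, and after multiplying $\Ss$ by a constant we have $\alpha=3$ and $\beta=-2$. Let $\Phi$ be a real spherical harmonic of degree two with $\int\Phi^2=1$. Then $\int|\nabla_S\Phi|^2=6$ and $\int|\nabla_S^2\Phi|^2=30$, where $\nabla_S$ is the covariant derivative on the sphere. Consider the fields $\psi=p\,\Phi n+q\nabla_S\Phi$. On the sphere, the symmetric gradient of $|y|^\lambda\psi$ has normal, mixed and tangential parts
\[
\lambda p\,\Phi,\qquad \tfrac12\big(p+(\lambda-1)q\big)\nabla_S\Phi,\qquad p\,\Phi\,\mathrm{Id}+q\nabla_S^2\Phi.
\]
For real $\lambda$ and real coefficients, we get
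\[
\begin{split}
a_\lambda(\psi,\psi')={}&6(\lambda\lambda'+2)pp'+18\big(p+(\lambda-1)q\big)\big(p'+(\lambda'-1)q'\big)\\
&-36(pq'+qp')+180qq'-2\big((\lambda+2)p-6q\big)\big((\lambda'+2)p'-6q'\big).
\end{split}
\]
The determinant of this bilinear form is positive at $\lambda=\ell_0$. At $\lambda=1$ we have $\lambda'=-2-G$, and the form is
\[
18pp'-18(3+G)pq'-12(3+G)qp'+108qq'.
\]
Its determinant is $216\big(9-(3+G)^2\big)<0$. So the form is degenerate at some $\lambda_*\in(\ell_0,1)$, and a null vector gives $U_*$. In both cases $U_*$ is odd and nonzero, so it is not constant.
\end{proof}

Fix a number $\ell\ne0$ for which Lemma \ref{kond}(ii) holds and
\begin{equation}\label{choice}
\lambda_*<\ell<\min\{1,\lambda_*+\kappa\}.
\end{equation}

\subsection{A resolvent estimate}

\begin{lemma}\label{res}
There are constants $c,C>0$ with the following property. Let $R\ge2$, $\re p\ge1$ and $\frac12|y|^g\le\varrho\le2|y|^g$ on $B_R$. Suppose that $\{Y\}$ has finite $\|\cdot\|_{(\ell_0)}$ norm on $B_R$, and that
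\begin{equation}\label{reseq}
p\varrho Y-\Ll Y=\varrho f+\dv(|y|^GH)\quad\text{in }B_R\setminus\{0\}.
\end{equation}
Put $r=|p|^{-1/\kappa}$, $\omega=\chi(|y|/R)e^{-c\langle y\rangle}$ and
\[
N=\big\|\omega(|H|+|y|^{\kappa-1}|f|)\big\|_{(\ell)}+e^{-cR/4}\|Y\|_{L^2(B_R\setminus B_{R/2})}.
\]
Then
\begin{equation}\label{resa}
\big\|\omega\,(r+|y|)^{\ell_0-\ell}\{Y\}\big\|_{(\ell_0)}\le CN.
\end{equation}
If in addition $Y$ is Lipschitz, then
\begin{equation}\label{resb}
\|\omega\nabla Y\|_{(\ell)}\le CN.
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1}. Proof of \eqref{resa}. Let $w=\omega\,(C_0r+|y|)^{\ell_0-\ell}$, with $C_0$ large, and test \eqref{reseq} with $w^2\bar Y$. The Hardy term in $\{Y\}$ allows a cutoff at the origin to be removed. For $I,J\ge0$ we have $|pI+J|\ge\frac12(|p|I+J)$. Also $\varrho$ is comparable to $|y|^{G+\kappa-2}$. Using Lemma \ref{kond}(i) and the Cauchy--Schwarz inequality, we find
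\[
\begin{split}
&\int|y|^G\Big(|\nabla(wY)|^2+\big(|y|^{-2}+|p||y|^{\kappa-2}\big)w^2|Y|^2\Big)\\
&\qquad\le C\int|y|^G\Big(|\nabla w|^2|Y|^2+w^2|H|^2+w^2|y|^{2\kappa-2}|f|^2\Big).
\end{split}
\]
Since $\kappa\ge2$ and $r\le1$,
\[
1\le r^{-2}\le|y|^{-2}+|p||y|^{\kappa-2}.
\]
Apart from the derivative of the cutoff, $|\nabla w|\le\big(c+(\ell-\ell_0)/(C_0r)\big)w$. This part is absorbed if $c$ is small and $C_0$ is large. The derivative of the cutoff gives the last term in $N$. Since $w\le\omega|y|^{\ell_0-\ell}$, we obtain \eqref{resa}.

\underline{Step 2}. Proof of \eqref{resb}. By \eqref{resa}, for each $\epsilon>0$,
\begin{equation}\label{outer}
\big\|\mathbf 1_{\{|y|\ge\epsilon r\}}\,\omega\{Y\}\big\|_{(\ell)}\le C_\epsilon N.
\end{equation}
It remains to estimate $\nabla Y$ on $B_{r/2}$, where $\omega$ is bounded below. The dilation $y=r\tilde y$ replaces $(p,f,H)$ by $(p/|p|,r^\kappa f,rH)$, and it multiplies all the $\|\cdot\|_{(\ell)}$ norms involved by the same factor. So in this step we may assume $r=|p|=1$.

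Let $Y_0=Y(0)$ if $\ell>0$, and $Y_0=0$ if $\ell<0$. Put $W=\chi(|y|)(Y-Y_0)$. Since $Y$ is Lipschitz and $\ell<1$, the norm $\|\{W\}\|_{(\ell)}$ is finite. Lemma \ref{kond}(ii) and \eqref{outer} give
\[
\|\{W\}\|_{(\ell)}\le CN+C|Y_0|+C\big\|\mathbf 1_{B_1}|y|^{\kappa-1}Y\big\|_{(\ell)}.
\]
Let $0<\epsilon<\frac14$. Splitting at $|y|=\epsilon$, and using $\kappa>\ell$, we get
\[
\big\|\mathbf 1_{B_1}|y|^{\kappa-1}Y\big\|_{(\ell)}\le\epsilon^\kappa\|\{W\}\|_{(\ell)}+C|Y_0|+C_\epsilon N.
\]
If $\ell>0$, then averaging $Y_0=Y-W$ over $B_{2\epsilon}\setminus B_\epsilon$ gives
\[
|Y_0|\le C\epsilon^\ell\|\{W\}\|_{(\ell)}+C_\epsilon N.
\]
Choosing $\epsilon$ small, we conclude that $\|\{W\}\|_{(\ell)}\le CN$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

We rescale as in Section \ref{resc}, with $x_0=x_*$, $O=\mathbb I_d$ and $\rho_*=ah^g$, and we take $\varepsilon=e^{-R}$. On $B_R$ we have $\varrho=|y|^g(1+O(hR))$. Moving the difference between $\varrho^\delta$ and $|y|^G$ into $F$, we write \eqref{rlin}, for $\tau\le R$ and $|y|\le R$, as
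\begin{equation}\label{pt}
\varrho Z_\tau-\Ll Z=\dv(|y|^GF),\qquad |F|\le ChR|\nabla Z|+Ch^2\int_0^\tau|\nabla Z|+C\varepsilon.
\end{equation}
With $U_*$ from Lemma \ref{kond}(iii), define
\[
U=\chi(|y|)U_*,\qquad \phi_\infty=2U-|y|^{-g}\Ll U,\qquad \phi_j=\big(1-\chi(j|y|)\big)\phi_\infty.
\]
The field $\Ll U$ is supported in $\frac12\le|y|\le1$. Each $\phi_j$ belongs to $C_c^\infty(\R^d\setminus\{0\})$, and by \eqref{choice},
\begin{equation}\label{phij}
\||y|^{\kappa-1}\phi_\infty\|_{(\ell)}<\infty,\qquad \||y|^{\kappa-1}(\phi_j-\phi_\infty)\|_{(\ell)}\to0.
\end{equation}
Suppose that the hypothesis of Proposition \ref{crit} fails for our $K,T,k$. Then for each $j$ and all small $h$ there is a pair with initial value $\phi=\eta\phi_j$. We derive a contradiction.

\underline{Step 1}. The error is small in the weighted norm. The field $Y=\chi(\tau/R)(Z-\phi)$ vanishes at $\tau=0$, and it solves
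\[
\varrho Y_\tau-\Ll Y=\varrho f+\dv(|y|^GH),
\]
where
\[
f=R^{-1}\chi'(\tau/R)(Z-\phi),\qquad H=\chi(\tau/R)\big(F+\Ss(\nabla\phi)\big).
\]
Its Laplace transform in $\tau$ is Lipschitz in $y$ and solves \eqref{reseq}. Apply \eqref{resb} on the line $\re p=1$, square, and use Plancherel's theorem. Write $w=e^{-\tau}\chi(\tau/R)\,\omega$, and let the norms include the integration in $\tau$. The term with $f$ and the last term in $N$ contribute $O(h^\infty)$, because $|Z|\le K$. Hence
\[
\|w\nabla Z\|_{(\ell)}\le C\|wF\|_{(\ell)}+C_j\eta.
\]
The left side is finite, because $\nabla Z$ is bounded and $\ell<1$. By \eqref{pt} and Lemma \ref{mem},
\[
\|wF\|_{(\ell)}\le ChR\,\|w\nabla Z\|_{(\ell)}+O(h^\infty).
\]
For small $h$ it follows that
\begin{equation}\label{Fsmall}
\|wF\|_{(\ell)}\le C_j\,hR\,\eta.
\end{equation}

\underline{Step 2}. Comparison with the singular solution. Let
\[
W=\eta^{-1}\int_0^\infty e^{-2\tau}\chi(\tau/R)Z\,d\tau.
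\]
This field is Lipschitz, $|W|\le K/\eta$, and
\[
2\varrho W-\Ll W=\varrho(\phi_j+f_1)+\dv(|y|^GH_1).
\]
Here $f_1$ comes from the derivative of the time cutoff and is $O(h^\infty)$. By \eqref{Fsmall} and the Cauchy--Schwarz inequality in $\tau$, we have $\|\omega H_1\|_{(\ell)}\to0$ as $h\to0$. Estimate \eqref{resb} with $p=2$ gives
\begin{equation}\label{bd}
\limsup_{h\to0}\|\omega\nabla W\|_{(\ell)}\le C\||y|^{\kappa-1}\phi_\infty\|_{(\ell)},
\end{equation}
with $C$ independent of $j$. On the other hand,
\[
2\varrho U-\Ll U=\varrho\phi_\infty+(|y|^g-\varrho)(\phi_\infty-2U).
\]
The last term is $O(h)$ and is supported in $\frac12\le|y|\le1$. Since $\lambda_*>\ell_0$, we may apply \eqref{resa} to $W-U$. This gives
\begin{equation}\label{close}
\limsup_{h\to0}\big\|\mathbf 1_{B_1}\{W-U\}\big\|_{(\ell_0)}\le C\||y|^{\kappa-1}(\phi_j-\phi_\infty)\|_{(\ell)}.
\end{equation}

\underline{Step 3}. The contradiction. For each $j$ choose $h$ sufficiently small, and call the resulting field $W_j$. By \eqref{phij} and \eqref{close}, $\nabla W_j\to\nabla U$ in $L^2_{\rm loc}(B_1\setminus\{0\})$. By \eqref{bd} and Fatou's lemma,
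\[
\|\mathbf 1_{B_{1/2}}\nabla U_*\|_{(\ell)}<\infty.
\]
But $\nabla U_*$ is nonzero and homogeneous of degree $\lambda_*-1$, and $\lambda_*<\ell$. This contradiction proves Theorem \ref{th2}. \qed

\section{Arbitrary vacuum sets}

The density in Theorem \ref{th3} contains infinitely many pairs of plateaus. The two plateaus of each pair are very close together, but they are almost decoupled mechanically.

\subsection{Construction of the density}

Let $\mathcal C$ be the class of nonnegative $\psi\in C_c^\infty(\R^d)$ such that $|\nabla^i\psi|\le C_{i,\epsilon}\psi^{1-\epsilon}$ for all $i$ and all $\epsilon\in(0,1]$. It is closed under sums. It contains the cutoff functions of cubes that are built, as products, from the step function $e^{-1/t}/(e^{-1/t}+e^{-1/(1-t)})$.

Choose disjoint closed balls $|x-x_n|\le4h_n$ in $\Omega$ that converge to a point of $\partial\Omega$, with $h_n\le\frac12$. Put $\nu_n=e^{-1/h_n}$ and
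\[
Q^-=(-1,0)\times(0,1)^{d-1},\qquad Q^+=(\nu_n,1+\nu_n)\times(0,1)^{d-1}.
\]
Let $\varrho_n\in\mathcal C$ take values in $[0,1]$, equal one on $Q^-\cup Q^+$, and be supported within distance $\nu_n/4$ of this set. Let $\psi_j\in\mathcal C$ have supports that form a locally finite family in $\Omega$, with $\bigcup_j\{\psi_j>0\}=\Omega$. Set
\[
\rho_0(x)=\sum_nc_n\varrho_n\Big(\frac{x-x_n}{h_n}\Big)+\sum_jc_j'\psi_j(x).
\]

We choose first the $c_n>0$ and then the $c_j'>0$, so small that the $j$-th term $f$ of either series satisfies
\[
f\le2^{-j-1}e^{-|x|},\qquad |\nabla^if|\le2^{-j}f^{1-1/j}\quad\text{for }i\le j.
\]
The support of each $\psi_j$ meets only finitely many of the balls. So we may also arrange that
\begin{equation}\label{back}
\sum_jc_j'\psi_j\le c_n\nu_n^{2/\delta}\quad\text{for }|x-x_n|\le4h_n.
\end{equation}
Then $\{\rho_0>0\}=\Omega$, $\rho_0\le e^{-|x|}$ and $|\nabla^i\rho_0|\le C_{i,\epsilon}\rho_0^{1-\epsilon}$ for all $i,\epsilon$. By the chain rule, $|\nabla^i\rho_0^s|\le C_{i,s}\rho_0^{s/2}$ in $\Omega$. Hence $\rho_0^s\in H^\infty$ for every $s>0$.

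\subsection{Proof of Theorem \ref{th3}}

Let $\mathcal N$ be the kernel of the form $\int_{Q^-}\Ss(\nabla W):\nabla W$. By Lemma \ref{korn} it has finite dimension. So the $L^2$ projection $\Pi$ onto $\mathcal N$ maps $C_c^\infty(Q^-)$ onto $\mathcal N$. Fix $\phi_*\in C_c^\infty(Q^-)$ with $\Pi\phi_*=e_1$.

We rescale as in Section \ref{resc}, with $x_0=x_n$, $O=\mathbb I_d$, $h=h_n$ and $\rho_*=c_n$. We take $\phi=\eta\phi_*$ and $\varepsilon=\nu=\nu_n=O(h^\infty)$. By Proposition \ref{crit}, it suffices to reach a contradiction from the assumption that a pair exists for all large $n$.

\underline{Step 1}. Decoupling. Let $\vartheta_\pm$ be cutoffs that equal one within distance $\nu/4$ of $Q^\pm$, vanish at distance $\nu/2$ and beyond, and satisfy $|\nabla\vartheta_\pm|\le C/\nu$. By \eqref{back}, $\varrho^\delta\le\nu^2$ wherever $\nabla\vartheta_\pm\ne0$, and $\varrho=1+O(\nu^2)$ on $Q^\pm$. The part of the support of $\vartheta_\pm$ outside $Q^\pm$ has volume $O(\nu)$.

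Fix $\Theta>0$ and test \eqref{rlin} with $\vartheta_\pm^2Z$. This is allowed because $\varrho$ is smooth and positive on $B_4$. Since $[Z]\le K$, the region outside $Q^\pm$ contributes $O(\nu)$. By Lemma \ref{mem}, for $\tau\le\Theta$,
\[
\begin{split}
&\frac12\int_{Q^\pm}|Z(\tau)|^2+\int_0^\tau\!\!\int_{Q^\pm}\Ss(\nabla Z):\nabla Z\\
&\qquad\le\int_{Q^\pm}|\phi|^2+C_\Theta h^2\int_0^\tau\!\!\int_{Q^\pm}|\nabla Z|^2+O(\nu).
\end{split}
\]
Lemma \ref{korn} and Gronwall's inequality now show that $Z/\eta$ is bounded in $L^2(0,\Theta;H^1(Q^-))$. Since $\phi=0$ on $Q^+$, they also show that the norm of $Z/\eta$ in $L^2(0,\Theta;H^1(Q^+))$ tends to zero. By Lemma \ref{mem} again, $F/\eta\to0$ in $L^2((0,\Theta)\times Q^-)$.

\underline{Step 2}. The limit. Along a subsequence, $Z/\eta$ converges weakly to some $W$ in $L^2(0,\Theta;H^1(Q^-))$, for every $\Theta$. Test \eqref{rlin} with $\vartheta_-^2$ times an arbitrary smooth field, divide by $\eta$, and pass to the limit. We find that $W$ is the weak solution of
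\[
W_\tau=\dv\Ss(\nabla W)\ \text{ in }Q^-,\qquad \Ss(\nabla W)n=0\ \text{ on }\partial Q^-,\qquad W|_{\tau=0}=\phi_*,
\]
where $n$ is the outer normal. By Lemma \ref{korn}, this problem is governed by a nonnegative self-adjoint operator with compact resolvent and kernel $\mathcal N$. Hence $W(\tau)\to\Pi\phi_*=e_1$ in $H^1(Q^-)$ as $\tau\to\infty$.

On the other hand, $|Z(\tau,y)-Z(\tau,y+\nu e_1)|\le K\nu=o(\eta)$. By Step 1 and the trace theorem on $Q^+$, the trace of $W$ on the face $\{0\}\times(0,1)^{d-1}$ vanishes for almost every $\tau$. This is incompatible with $W(\tau)\to e_1$, and Theorem \ref{th3} follows. \qed

\subsection{Proof of Corollary \ref{cor}}

If $\delta>1$, the data in (b) and (c) satisfy \eqref{lpz}. The solution given by \cite[Theorem 1.1]{LPZ} has bounded density and $u\in L^\infty(0,T;H^3)$, so it is a Lipschitz solution. If $\delta\le1$, take $\bar u=0$ in Definition \ref{d2}. Then (b) fails by Theorem \ref{th3}. When $\beta<0$, (c) fails by Theorem \ref{th1} and Remark \ref{r1}. \qed

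\begin{thebibliography}{99}

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

\bibitem{CC} S. Chapman and T. G. Cowling, \emph{The Mathematical Theory of Non-uniform Gases}, 3rd ed., Cambridge University Press, 1970.

\bibitem{CLZ} G.-Q. G. Chen, L. Liu and S. Zhu, Development of implosions of solutions to the three-dimensional degenerate compressible Navier--Stokes equations, arXiv:2603.10141.

\bibitem{CZZ1} G.-Q. G. Chen, J. Zhang and S. Zhu, Global well-posedness of the vacuum free boundary problem for the degenerate compressible Navier--Stokes equations with large data of spherical symmetry, arXiv:2601.06620.

\bibitem{CZZ2} G.-Q. G. Chen, J. Zhang and S. Zhu, Global regular solutions of the compressible Navier--Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, arXiv:2605.17121.

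\bibitem{CCK} Y. C. Cho, H. J. Choe and H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} 83 (2004), 243--275.

\bibitem{CK} Y. Cho and H. Kim, On classical solutions of the compressible Navier--Stokes equations with nonnegative initial densities, \emph{Manuscripta Math.} 120 (2006), 91--129.

\bibitem{Dain} S. Dain, Generalized Korn's inequality and conformal Killing vectors, \emph{Calc. Var. Partial Differential Equations} 25 (2006), 535--540.

\bibitem{Dan} R. Danchin, A Lagrangian approach for the compressible Navier--Stokes equations, \emph{Ann. Inst. Fourier} 64 (2014), 753--791.

\bibitem{DE} F. Delale and F. Erdogan, The crack problem for a nonhomogeneous plane, \emph{J. Appl. Mech.} 50 (1983), 609--614.

\bibitem{GLZ} Y. Geng, Y. Li and S. Zhu, Vanishing viscosity limit of the Navier--Stokes equations to the Euler equations for compressible fluid flow with vacuum, \emph{Arch. Ration. Mech. Anal.} 234 (2019), 727--775.

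\bibitem{GS} Y. Guo and W. A. Strauss, Instability of periodic BGK equilibria, \emph{Comm. Pure Appl. Math.} 48 (1995), 861--894.

\bibitem{Kon} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 209--292.

\bibitem{LLX} H.-L. Li, J. Li and Z. Xin, Vanishing of vacuum states and blow-up phenomena of the compressible Navier--Stokes equations, \emph{Comm. Math. Phys.} 281 (2008), 401--444.

\bibitem{LWX1} H.-L. Li, Y. Wang and Z. Xin, Non-existence of classical solutions with finite energy to the Cauchy problem of the compressible Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 557--590.

\bibitem{LWX2} H.-L. Li, Y. Wang and Z. Xin, On the vacuum free boundary problem of the viscous Saint-Venant system for shallow water in two dimensions, arXiv:2309.01197.

\bibitem{LX} J. Li and Z. Xin, Global existence of weak solutions to the barotropic compressible Navier--Stokes flows with degenerate viscosities, arXiv:1504.06826.

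\bibitem{LPZ2} Y. Li, R. Pan and S. Zhu, On classical solutions to 2D shallow water equations with degenerate viscosities, \emph{J. Math. Fluid Mech.} 19 (2017), 151--190.

\bibitem{LPZ} Y. Li, R. Pan and S. Zhu, On classical solutions for viscous polytropic fluids with degenerate viscosities and vacuum, \emph{Arch. Ration. Mech. Anal.} 234 (2019), 1281--1334.

\bibitem{Nash} J. Nash, Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral, \emph{Bull. Soc. Math. France} 90 (1962), 487--497.

\bibitem{Res} Yu. G. Reshetnyak, Estimates for certain differential operators with finite-dimensional kernel, \emph{Siberian Math. J.} 11 (1970), 315--326.

\bibitem{VY} A. Vasseur and C. Yu, Existence of global weak solutions for 3D degenerate compressible Navier--Stokes equations, \emph{Invent. Math.} 206 (2016), 935--974.

\bibitem{XZZ} Z. Xin, J. Zhang and S. Zhu, Global-in-time well-posedness of classical solutions to the vacuum free boundary problem for the 1-D viscous Saint-Venant system with large data, arXiv:2504.10175.

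\bibitem{XZ1} Z. Xin and S. Zhu, Well-posedness of the three-dimensional isentropic compressible Navier--Stokes equations with degenerate viscosities and far field vacuum, \emph{J. Math. Pures Appl.} 152 (2021), 94--144.

\bibitem{XZ2} Z. Xin and S. Zhu, Global well-posedness of regular solutions to the three-dimensional isentropic compressible Navier--Stokes equations with degenerate viscosities and vacuum, \emph{Adv. Math.} 393 (2021), 108072.

\end{thebibliography}

\end{document}
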